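\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shB}{\mathscr{B}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\stM}{\mathcal{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
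\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Fundamental group schemes of function fields]
{Fundamental group schemes of function fields without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F35, 14E15, 14L15, 14G17, 14K30}

\begin{abstract}
Every variety over a field, and every arithmetic scheme, has a single normal modification
to which all unramified torsors under all finite flat group schemes extend.
For projective varieties in positive characteristic, further normal modifications
change neither the Nori, $S$- and $F$-divided fundamental group schemes, nor the numerically trivial part of the Picard scheme.
These statements are predicted by resolution of singularities. We prove them unconditionally and in all dimensions,
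by means of a descent theorem for alterations that is uniform in the objects to be descended.
An example shows that the fundamental groups of the modifications satisfy no chain condition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{fundamental group} is one of the basic birational invariants of smooth projective varieties.
For the \'etale fundamental group, invariance follows from purity of the branch locus (\cite{SGA 1}, Expos\'e X).
In characteristic $p>0$ there are finer versions, which are group schemes.
Nori's group $\pi^N$ classifies torsors under finite group schemes \cite{Nori 1982},
the group $\pi^S$ classifies numerically flat sheaves \cite{Langer 2011},
and the group $\pi^{FD}$ classifies Frobenius-divided sheaves (\cite{Gieseker 1975}, \cite{dos Santos 2007}).
They are birational invariants of smooth projective varieties as well. This is due to Nori for $\pi^N$,
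and to Hogadi and Mehta \cite{Hogadi; Mehta 2011} for $\pi^S$. We refer to Li and Wang \cite{Li; Wang 2026} for further variants.

A function field $K$ is not known to have a smooth projective model, so one has to use all its \emph{normal} models $X$.
Their fundamental groups grow under blowing-ups, as the cone over an elliptic curve already shows.
The birational invariant is the inverse limit over all $X$. This raises the following problem:
\emph{Is the limit attained on a single model?} In terms of torsors, one asks for a model that carries
all torsors over $K$ that are \emph{unramified}, in the sense that they extend to each valuation ring.

Any regular model has this property. So the answer is affirmative in characteristic zero \cite{Hironaka 1964}
and in dimension at most three \cite{Cossart; Piltant 2019}. Resolution in large characteristic is the subject of a recent report by Perry and Schreieder
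\cite{Perry; Schreieder 2026}, and a proof over all perfect fields is claimed in the preprint \cite{Tian 2026}; neither is used here.
Without resolution, Schr\"oer showed that the maximal abelian subvariety of the Picard scheme becomes constant
on sufficiently large compactifications (\cite{Schroeer 2024}, Proposition 5.2).
Also, \'etale coverings can be studied through the inertia groups of a Galois alteration.
We have not found the general problem stated as a conjecture in print, and know of no earlier solution that avoids resolution.

There are two obstacles. The quotient of a Galois alteration has the correct function field only up to a purely inseparable extension,
and such extensions kill infinitesimal torsors. Furthermore, there is no chain condition:
In Proposition \ref{tower} we construct an infinite tower of normal models whose fundamental groups grow at each step.

In this paper we solve the problem in all dimensions, including imperfect ground fields and mixed characteristic.
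By a \emph{model} of a normal integral scheme $S$ we mean a normal scheme that is proper and birational over $S$.

\begin{maintheorem}
(See Thm.\ \ref{torsors})
Let $S$ be a normal integral scheme that is separated and of finite type over an excellent ring of dimension at most two, for example a field or $\ZZ$.
Then there is a model $X^*$ with the following property: For every finite flat group scheme $G$ over $S$,
a $G$-torsor over the function field extends to $X^*$ if and only if it is unramified.
\end{maintheorem}

The point is that $X^*$ depends neither on the torsor nor on $G$, which may be non-commutative, non-reduced, and of any order.
Our construction also controls objects with infinite monodromy:

\begin{maintheorem}
(See Thm.\ \ref{fundamental} and \ref{picard})
Let $S$ be a normal projective variety over a field $k=H^0(S,\O_S)$ of characteristic $p>0$.
Then there is a projective model $X^*$ such that $\Pic^\tau_{X^*/k}=\Pic^\tau_{X/k}$ for all models $X\ra X^*$.
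If $k$ is algebraically closed, these morphisms also induce isomorphisms on $\pi^N$, $\pi^S$ and $\pi^{FD}$.
\end{maintheorem}

Both results come from a statement in which regularity plays no role:

\begin{maintheorem}
(See Thm.\ \ref{descent})
Let $Y\ra S$ be an alteration of a normal, integral, separated and excellent scheme. Then there is a model $X^*$ such that
each locally free sheaf on a model $X\ra X^*$ descends to $X^*$, provided that its preimage on some modification of $Y$ descends to $Y$.
The same model works for objects of all algebraic stacks with affine diagonal.
\end{maintheorem}

For the proof, we make the alteration finite and flat, following Raynaud and Gruson \cite{Raynaud; Gruson 1971},
and encode the objects by descent data. Since the objects live on arbitrarily large models, no single flattening is obviously sufficient.
However, the coefficients of all descent data lie in an increasing family of coherent algebras, and \emph{this family is bounded by what happens in codimension one}.
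So these algebras do satisfy a chain condition, although the fundamental groups do not.
The applications follow by choosing $Y$ regular, with de Jong's Theorem, and using purity on $Y$.

The method is confined to degree one: It does not give the analogous statements for $H^2(X,\O_X)$ or the Brauer group.
We also do not show that divisorial valuations suffice to test whether a torsor is unramified.

\medskip
Section \ref{Models} collects the facts on models and alterations that we need, and
Section \ref{Descent} contains the descent theorem. It is applied to torsors in Section \ref{Torsors},
to fundamental group schemes in Section \ref{Fundamental}, and to Picard schemes in Section \ref{Picard}.
The infinite tower is constructed in Section \ref{Tower}.

\section{Generalities on models}
\label{Models}

Let $T$ be an integral noetherian scheme. A \emph{modification} of $T$ is a proper birational morphism from an integral scheme.
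An \emph{alteration} is a proper, surjective and generically finite morphism from an integral scheme.
If $T$ is normal, each modification $f:T'\ra T$ has $f_*(\O_{T'})=\O_T$, and is an isomorphism over an open set whose complement has codimension at least two.
Such open sets are called \emph{big}.

\begin{lemma}
\label{sections}
Suppose $T$ is normal, and let $I\ra T$ be an affine morphism.
\begin{enumerate}
\item For each modification $T'\ra T$, every $T$-morphism $T'\ra I$ comes from a unique section of $I\ra T$.
\item If $I\ra T$ is finite, every section over the generic point extends uniquely to $T$.
\end{enumerate}
\end{lemma}

\proof
Write $I=\Spec(\shC)$. A $T$-morphism $T'\ra I$ is a homomorphism of algebras $\shC\ra f_*(\O_{T'})=\O_T$, which gives (1).
In (2), a homomorphism from $\shC$ to the function field has values that are integral over $\O_T$, and these lie in $\O_T$.
\qed

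\medskip
From now on, $S$ denotes a noetherian scheme that is normal, integral, separated and excellent, with function field $K$.
A \emph{model} is a normal modification $X\ra S$. We write $X'\geq X$ if there is an $S$-morphism $X'\ra X$. Such a morphism is unique,
and the models form a filtered ordered set. More generally, we say that one alteration of $S$ \emph{dominates} another if a given inclusion of function fields
comes from an $S$-morphism. Our arguments depend on the following known results.

\begin{theorem}
\label{known}
\begin{enumerate}
\item Let $W\ra T$ be a proper surjection of integral noetherian schemes. Then there is a blowing-up $T'\ra T$ of a non-zero ideal
such that the schematic closure of the generic fiber in $W\times_TT'$ is flat over $T'$.
\item If $S$ is of finite type over an excellent ring of dimension at most two, there is an alteration $Y\ra S$ with $Y$ regular.
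If $S$ is projective over a field, one may choose $Y$ projective.
\item Let $Y$ be a regular noetherian scheme, $V\subset Y$ a big open set, and $G$ a finite flat group scheme over $Y$.
Then each $G$-torsor over $V$ extends to $Y$.
\end{enumerate}
\end{theorem}

Statement (1) is the flattening theorem of Raynaud and Gruson (\cite{Raynaud; Gruson 1971}, Part I, Theorem 5.2.2).
It implies that each modification is dominated by a blowing-up.
Statement (2) is de Jong's (\cite{de Jong 1996}, Theorem 4.1 and \cite{de Jong 1997}, Corollary 5.15).
The purity statement (3) is due to Moret-Bailly (\cite{Moret-Bailly 1985}, Lemma 2); a detailed proof appears in \cite{Marrama 2016}.
All torsors are taken in the fppf topology.

We use \emph{algebraic stacks} $\stM$ over $S$ only to treat sheaves and torsors at the same time, and need just two properties.
First, objects and isomorphisms satisfy descent along finite flat surjections.
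Second, $\stM$ has \emph{affine diagonal} if and only if $\Isom(\xi,\xi')\ra T$ is an affine morphism for all $\xi,\xi'\in\stM(T)$.
This holds for the stack of locally free sheaves of finite rank, and for the stack $BG$ of torsors under a finite flat group scheme.
Pull-backs along $T'\ra T$ are written as $\xi|T'$. If the diagonal is affine and $X'\geq X$ are models,
then $\stM(X)\ra\stM(X')$ is fully faithful, by Lemma \ref{sections}.

\section{Uniform descent for alterations}
\label{Descent}

Fix an alteration $Y\ra S$, and let $L$ be its function field. The finite extension $K\subset L$ is allowed to be inseparable.

\begin{definition}
Let $X$ be a model and $\stM$ be an algebraic stack over $S$. An object $\xi\in\stM(X)$ is \emph{controlled by $Y$} if there is
a modification $W\ra Y$ that dominates $X$, and an object $\eta\in\stM(Y)$, such that $\xi|W\simeq\eta|W$.
\end{definition}

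Note that $W$ may depend on $\xi$, and that $\eta$ is not required to carry a descent datum for $Y\ra S$.

\begin{theorem}
\label{descent}
There is a model $X^*$, depending only on $Y\ra S$, with the following property:
For each model $X\geq X^*$ and each algebraic stack $\stM$ over $S$ with affine diagonal,
every $\xi\in\stM(X)$ that is controlled by $Y$ is isomorphic to the pull-back of an object from $\stM(X^*)$.
\end{theorem}

The proof needs some preparation. A \emph{flat pair} $(X,Z)$ consists of a model $X$ and a finite flat morphism $Z\ra X$,
together with an identification of the generic fiber with $\Spec(L)$. By flatness $Z$ is integral, but it need not be normal.
We write $(X',Z')\geq (X,Z)$ if $X'\geq X$ and $Z'$ dominates $Z$. The resulting square of morphisms commutes, because it does so generically.

\begin{lemma}
\label{pairs}
Let $X_1$ be a model, and $Y_1,\ldots,Y_r$ be alterations of $S$ with function field $L$, where $r\geq 1$.
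Then there is a flat pair $(X,Z)$ such that $X\geq X_1$, and $Z$ dominates each $Y_i$.
In particular, the flat pairs form a filtered ordered set.
\end{lemma}

\proof
Let $W$ be the schematic image of $\Spec(L)$ in $X_1\times_SY_1\times_S\ldots\times_SY_r$.
It is integral and proper over $X_1$, with generic fiber $\Spec(L)$.
By Theorem \ref{known} there is a blowing-up $X_2\ra X_1$ over which the strict transform $W_2$ is flat.
Then all fibers of $W_2\ra X_2$ have dimension zero, so this proper morphism is finite.
Let $X$ be the normalization of $X_2$, and set $Z=W_2\times_{X_2}X$.
\qed

\medskip
Choose a flat pair $(X_0,Z_0)$ such that $Z_0$ dominates $Y$, and let $(X_\lambda,Z_\lambda)$, $\lambda\in\Lambda$ be the family of all flat pairs
$\geq(X_0,Z_0)$. Consider the schemes
$$
R_\lambda=Z_\lambda\times_{X_\lambda}Z_\lambda,
$$
and write $\shA_\lambda$ for the direct image of the structure sheaf under the proper morphism $R_\lambda\ra X_0$.
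The $\shA_\lambda$ form a filtered direct system of coherent $\O_{X_0}$-algebras.

\begin{proposition}
\label{stable}
There is an index $\lambda\in\Lambda$ such that $\shA_\lambda\ra\shA_\mu$ is bijective for all $\mu\geq\lambda$.
\end{proposition}

\proof
Each $R_\mu$ is flat over the integral scheme $X_\mu$, so its generic fiber $\Spec(L\otimes_KL)$ is schematically dense.
Thus the $\shA_\mu$ are subsheaves of the constant sheaf $L\otimes_KL$, and the transition maps are inclusions.

Let $\shB$ be the integral closure of $\O_{X_0}$ in $L$. It is coherent, because $X_0$ is excellent.
The bidual $\shD=(\shB\otimes\shB)^{\vee\vee}$ is a coherent subsheaf of $L\otimes_KL$.
Since $\shD$ is reflexive and $X_0$ is normal, an element of $L\otimes_KL$ is a section of $\shD$ over a non-empty open set if and only if it lies in the stalks $\shD_\zeta$
for all points $\zeta$ of codimension one in that open set.

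Fix such a point $\zeta$, with discrete valuation ring $A=\O_{X_0,\zeta}$. The $A$-module $\shB_\zeta$ is free, so $\shD_\zeta=\shB_\zeta\otimes_A\shB_\zeta$.
The modification $X_\mu\ra X_0$ is an isomorphism over $\Spec(A)$. Consequently $Z_\mu\times_{X_0}\Spec(A)$ is the spectrum of a finite $A$-subalgebra $B\subset L$.
This is contained in $\shB_\zeta$, whence
$$
(\shA_\mu)_\zeta=B\otimes_AB\subset\shB_\zeta\otimes_A\shB_\zeta=\shD_\zeta.
$$
It follows that $\shA_\mu\subset\shD$ for all $\mu$. On a noetherian scheme, a filtered family of coherent subsheaves of a coherent sheaf has a largest member.
\qed

\medskip
\emph{Proof of Theorem \ref{descent}.}
Choose $\lambda$ as in the proposition, and set $X^*=X_\lambda$. Let $X\geq X^*$, and suppose that $\xi\in\stM(X)$ is controlled by $Y$,
with $\xi|W\simeq\eta|W$. We descend $\xi$ in three steps.

\medskip
{\bf Step 1:} \emph{A descent datum on a large pair.}
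By Lemma \ref{pairs} there is some $\mu\geq\lambda$ such that $X_\mu\geq X$, and $Z_\mu$ dominates $W$.
This gives an isomorphism $\alpha:\xi|Z_\mu\ra\eta|Z_\mu$. Since $\xi|Z_\mu$ comes from $X_\mu$, we obtain a descent datum
$$
\varphi_\mu=\pr_2^*(\alpha)\circ\pr_1^*(\alpha)^{-1}:\pr_1^*(\eta|Z_\mu)\lra\pr_2^*(\eta|Z_\mu)
$$
over $R_\mu$.

\medskip
{\bf Step 2:} \emph{The descent datum is defined over $R_\lambda$.}
Consider the $R_0$-scheme
$$
I=\Isom(\pr_1^*(\eta|Z_0),\pr_2^*(\eta|Z_0)).
$$
It is affine over $R_0$, and $R_0=\Spec(\shA_0)$ is finite over $X_0$. So $I=\Spec(\shC)$ for some quasicoherent $\shA_0$-algebra $\shC$ on $X_0$.
For each $\nu\in\Lambda$, the isomorphisms between the two pull-backs of $\eta$ to $R_\nu$ therefore form the set
$$
\Hom_{R_0}(R_\nu,I)=\Hom_{\shA_0\text{-alg}}(\shC,\shA_\nu).
$$
As $\shA_\lambda=\shA_\mu$, our $\varphi_\mu$ is the pull-back of a unique isomorphism $\varphi_\lambda$ over $R_\lambda$.

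The cocycle condition for $\varphi_\lambda$ is an equality between two sections of a scheme that is affine over
$Z_\lambda\times_{X_\lambda}Z_\lambda\times_{X_\lambda}Z_\lambda$. This triple product is flat over $X_\lambda$, so it suffices to check equality on the
generic fiber $\Spec(L\otimes_KL\otimes_KL)$. There it holds, because $\varphi_\lambda$ and $\varphi_\mu$ have the same generic fiber.
Descent along $Z_\lambda\ra X_\lambda$ now yields an object $\xi^*\in\stM(X^*)$, together with an isomorphism
$\beta:\xi^*|Z_\lambda\ra\eta|Z_\lambda$ that induces $\varphi_\lambda$.

\medskip
{\bf Step 3:} \emph{Comparison with $\xi$.}
Both $\alpha$ and $\beta|Z_\mu$ induce the descent datum $\varphi_\mu$. Hence $\alpha^{-1}\circ(\beta|Z_\mu)$ descends along $Z_\mu\ra X_\mu$,
and gives $\xi^*|X_\mu\simeq\xi|X_\mu$. The functor $\stM(X)\ra\stM(X_\mu)$ is fully faithful, so $\xi^*|X\simeq\xi$.
\qed

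\medskip
Let us call a model \emph{saturated for $Y$} if it has the property stated in Theorem \ref{descent}.
Each model that dominates a saturated one is saturated. In particular, some normalized blowing-up of $S$ is saturated.

\section{Unramified torsors}
\label{Torsors}

We now assume that $S$ is of finite type over an excellent ring of dimension at most two.
Choose a regular alteration $Y\ra S$, and a model $X^*$ that is saturated for $Y$.

\begin{proposition}
\label{equivalence}
For each finite flat group scheme $G$ over $S$ and each model $X\geq X^*$, pull-back is an equivalence between the categories of $G$-torsors over $X^*$ and over $X$.
\end{proposition}

\proof
The functor is fully faithful. By Theorem \ref{descent}, it remains to check that each torsor $P$ over $X$ is controlled by $Y$.
Choose a normal modification $W\ra Y$ that dominates $X$. It is an isomorphism over some big open set $V\subset Y$.
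By purity, $P|V$ extends to a torsor $Q$ over $Y$. The scheme $\Isom(P|W,Q|W)$ is finite over $W$ and has a generic section.
This extends to $W$, by Lemma \ref{sections}.
\qed

\medskip
Let $\mathfrak{Z}$ be the \emph{Riemann--Zariski space} of $S$. Its points are the valuation rings $A$ with field of fractions $K$ that dominate some local ring of $S$.
This space is quasicompact, and for each model $X$ the center map $\mathfrak{Z}\ra X$ is continuous and surjective
(\cite{Zariski; Samuel 1960}, Chapter VI, \S17). A $G$-torsor over $K$ is called \emph{unramified} if it extends to $\Spec(A)$ for every $A\in\mathfrak{Z}$.

\begin{theorem}
\label{torsors}
For each finite flat group scheme $G$ over $S$, restriction to the generic point is an equivalence between the $G$-torsors over $X^*$ and the unramified $G$-torsors over $K$.
\end{theorem}

\proof
Each $A\in\mathfrak{Z}$ has a center on $X^*$, so the restrictions are unramified. The functor is fully faithful by Lemma \ref{sections}.

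Let $P$ be an unramified torsor, and fix $A\in\mathfrak{Z}$. Each $a\in A$ defines a morphism $X\ra\PP^1_S$ on some model,
and is then regular at the center of $A$. So $A$ is the filtered union of the coordinate rings of the affine open neighborhoods of its centers,
taken over all models. The extension of $P$ to $A$ is of finite presentation, hence already defined as a torsor over one of these neighborhoods.

Since $\mathfrak{Z}$ is quasicompact, it is covered by the preimages of finitely many such neighborhoods.
Choose a model $X\geq X^*$ that dominates the finitely many models involved. Using surjectivity of $\mathfrak{Z}\ra X$, we get
an open covering $X=U_1\cup\ldots\cup U_r$ such that $P$ extends to a torsor $P_i$ over each $U_i$.
By Lemma \ref{sections}, the identity of $P$ extends uniquely to isomorphisms between $P_i$ and $P_j$ over the overlaps.
Uniqueness gives the cocycle condition. Thus $P$ extends to $X$, and then to $X^*$ by Proposition \ref{equivalence}.
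\qed

\section{Fundamental group schemes}
\label{Fundamental}

In this section $S$ is projective over an algebraically closed field $k$ of characteristic $p>0$.
We choose a smooth projective alteration $Y\ra S$, and a projective model $X^*$ that is saturated for $Y$.

A locally free sheaf $\shE$ on a proper variety is \emph{numerically flat} if both $\shE$ and $\shE^\vee$ are nef.
This property is preserved by tensor products and pull-backs, and can be checked after a proper surjection.
An \emph{$F$-divided sheaf} is a sequence of locally free sheaves $\shE_n$, $n\geq 0$ of finite rank, with isomorphisms $F^*(\shE_{n+1})\ra\shE_n$,
where $F$ is the absolute Frobenius. After the choice of a base point, both kinds of objects form neutral Tannakian categories,
with group schemes $\pi^S$ and $\pi^{FD}$. We need two results of Langer on smooth projective varieties of dimension $d\geq 2$:
\begin{enumerate}
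\item[(L1)] Let $H$ be an ample divisor. A coherent sheaf is numerically flat if and only if it is reflexive and strongly slope $H$-semistable, with
$\ch_1\cdot H^{d-1}=\ch_2\cdot H^{d-2}=0$ (\cite{Langer 2011}, Theorem 4.1 and Proposition 5.1).
\item[(L2)] The blowing-up of a smooth center induces an equivalence on numerically flat sheaves (loc.\ cit., Lemma 8.3).
\end{enumerate}
The following fact underlies the theorem of Hogadi and Mehta \cite{Hogadi; Mehta 2011}. We include a proof because our $W$ is merely normal;
the reduction to surfaces is theirs.

\begin{proposition}
\label{numerically flat}
Let $f:W\ra Y$ be a modification, with $W$ normal and projective. Then each numerically flat sheaf $\shE$ on $W$ is the pull-back of a locally free sheaf on $Y$.
\end{proposition}

\proof
We may assume $\shE\neq 0$ and $d=\dim(Y)\geq 2$. Let $V\subset Y$ be a big open set over which $f$ is an isomorphism, and $H$ be a very ample divisor on $Y$.
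We first check that the reflexive sheaf $\shF=f_*(\shE)^{\vee\vee}$ is numerically flat.

It is locally free outside a closed set of codimension at least three. So the intersection $T$ of $d-2$ general members of $|H|$ is a smooth surface
along which $\shF$ is locally free, with $T\smallsetminus V$ finite. After a sequence of point blowing-ups $T'\ra T$, the rational map $T\dashrightarrow W$ becomes a morphism.
By (L2), the sheaf $\shE|T'$ comes from a numerically flat sheaf on $T$. The latter agrees with $\shF|T$ outside a finite set, hence everywhere.
Applying (L1) on $T$, we get $\ch_1(\shF)\cdot H^{d-1}=\ch_2(\shF)\cdot H^{d-2}=0$.

Next, let $\shF'\subset F^{e*}(\shF)$ be a coherent subsheaf. A general complete intersection curve $C$ lies in $V$, and the inclusion stays injective on $C$.
The sheaf $F^{e*}(\shF)|C=F^{e*}(\shE)|C$ is numerically flat, so $\deg(\shF'|C)\leq 0$. Thus $\shF$ is strongly semistable, and it is numerically flat by (L1).

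It remains to extend the isomorphism $u:f^*(\shF)\ra\shE$ from $f^{-1}(V)$ to $W$. Regard $u$ as a rational section of the numerically flat sheaf
$\shN=f^*(\shF)^\vee\otimes\shE$. There is a normal projective modification $g:W'\ra W$ on which the line spanned by $u$ extends to a subbundle
$\O_{W'}(D)\subset g^*(\shN)$, where $D$ is the divisor of $u$ as a rational section of this subbundle.
Then $\O_{W'}(-D)$ is a quotient of $g^*(\shN^\vee)$, so $-D$ is nef. Over $V$, the section $u$ is regular and has no zeros, so $(f\circ g)_*(D)=0$.
The Negativity Lemma states that a Cartier divisor on a normal variety is effective if its negative is nef relative to a proper birational morphism, and its push-forward is effective
(\cite{Kollar; Mori 1998}, Lemma 3.39; for positive characteristic see \cite{Birkar 2016}, Section 2.3).
Hence $D\geq 0$, and $u$ belongs to $H^0(W',g^*\shN)=H^0(W,\shN)$. The same argument applies to $u^{-1}$.
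\qed

\begin{proposition}
\label{divided}
Let $f:W\ra Y$ be a modification with $W$ normal, and $(\shE_n)$ be an $F$-divided sheaf on $W$. Then each $\shE_n$ is the pull-back of a locally free sheaf on $Y$.
\end{proposition}

\proof
We start with the usual extension argument, compare \cite{dos Santos 2007} and \cite{Kindler 2015}.
Let $j:V\ra Y$ be a big open set over which $f$ is an isomorphism. The sheaves $\shF_n=j_*(\shE_n|V)$ are coherent.
Frobenius is flat on $Y$, so $F^*(\shF_{n+1})=\shF_n$. Each Fitting ideal of $\shF_n$ is therefore a $p^m$-th Frobenius power for all $m\geq 0$.
By Krull's Intersection Theorem its stalks are zero or the unit ideal, so $\shF_n$ is locally free.

Over $V$ we have isomorphisms $u_n:f^*(\shF_n)\ra\shE_n$ with $u_n=F^*(u_{n+1})$. We may assume that the rank is positive.
Fix a point of codimension one in $W$, and let $o_n\in\ZZ$ be the smallest valuation of a matrix entry of $u_n$, with respect to local bases at that point.
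This integer does not depend on the bases, and $o_n=p\,o_{n+1}$. It follows that $o_n=0$.
Since $W$ is normal, $u_n$ extends to $W$, and so does its inverse.
\qed

\begin{theorem}
\label{fundamental}
Let $X\geq X^*$ be a model, and $x\in X$ be a closed point with image $x^*\in X^*$. Then the homomorphisms
$$
\pi^N(X,x)\ra\pi^N(X^*,x^*),\quad \pi^S(X,x)\ra\pi^S(X^*,x^*),\quad \pi^{FD}(X,x)\ra\pi^{FD}(X^*,x^*)
$$
are isomorphisms. The same holds for the \'etale fundamental group.
\end{theorem}

\proof
Nori's group and the \'etale fundamental group classify pointed torsors under finite group schemes and finite groups, respectively.
So these two cases follow from Proposition \ref{equivalence}.

Choose a normal projective modification $W\ra Y$ that dominates $X$.
By Proposition \ref{numerically flat}, each numerically flat sheaf on $X$ is controlled by $Y$. It thus comes from a locally free sheaf on $X^*$,
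which is numerically flat because $X\ra X^*$ is a proper surjection.
Similarly, Proposition \ref{divided} shows that all terms of an $F$-divided sheaf on $X$ descend to $X^*$.
Pull-back of locally free sheaves along $X\ra X^*$ is fully faithful and commutes with Frobenius, so the structure isomorphisms and all morphisms descend as well.
In both cases, pull-back is an equivalence of tensor categories compatible with the fiber functors.
\qed

\medskip
The last case shows why uniformity matters even for a single object: An $F$-divided sheaf has infinitely many terms, and they all have to descend to one model.

\section{The case of Picard schemes}
\label{Picard}

Now let $k$ be any field of characteristic $p>0$, and suppose that $S$ is projective over $k$, with $H^0(S,\O_S)=k$.
Then $H^0(X,\O_X)=k$ for all models. These may be geometrically non-reduced, and may lack rational points.
The numerically trivial part $\Pic^\tau_{X/k}$ of the Picard scheme is a commutative group scheme of finite type, with Lie algebra $H^1(X,\O_X)$.
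As before, let $X^*$ be a projective model that is saturated for some regular alteration.

\begin{theorem}
\label{picard}
For each model $X\geq X^*$, the homomorphism $\Pic^\tau_{X^*/k}\ra\Pic^\tau_{X/k}$ is an isomorphism. In particular, $H^1(X^*,\O_{X^*})=H^1(X,\O_X)$.
\end{theorem}

\proof
Write $P^*\ra P$ for the homomorphism in question. The direct image of $\O_X$ is $\O_{X^*}$, and this persists under base-change to any $k$-algebra.
So $P^*\ra P$ is a monomorphism between group schemes of finite type, hence a closed embedding.

We claim that each finite subgroup scheme $N\subset P$ lies in $P^*$. Let $G$ be the Cartier dual of $N$, and $h:X\ra\Spec(k)$ be the structure morphism.
According to Raynaud (\cite{Raynaud 1970}, Proposition 6.2.1), the fppf sheaf $R^1h_*(G)$ is the sheaf of homomorphisms $N\ra\Pic_{X/k}$, naturally in $X$.
Since $h_*(G)=G$, the Leray spectral sequence gives for each field extension $k\subset k'$ an exact sequence
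$$
H^1(X_{k'},G)\lra\Hom(N_{k'},\Pic_{X_{k'}/k'})\lra H^2(k',G).
$$
The term on the right vanishes over a separable closure of $k$, because $G$ is the kernel of an epimorphism between smooth commutative group schemes.
So over some finite separable extension $k'$, the inclusion of $N$ comes from a $G$-torsor over $X_{k'}$.
Such torsors correspond, naturally in $X$, to torsors over $X$ under the Weil restriction $\Res_{k'/k}(G_{k'})$. This group scheme is finite, because $k\subset k'$ is separable.
By Proposition \ref{equivalence}, our torsor descends to $X^*_{k'}$. Thus $N_{k'}\ra P_{k'}$ factors over the Picard scheme of $X^*_{k'}$,
and in fact over $P^*_{k'}$, since $N$ is annihilated by a positive integer. This proves the claim.

In particular, $P^*$ contains all iterated Frobenius kernels of $P$. Its ideal in the local ring $\O_{P,0}$ is therefore zero,
and $P^*$ contains the connected component $P^0$. Finally, Brion showed that each group scheme of finite type over a field
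is generated by its connected component and a finite subgroup scheme (\cite{Brion 2015}, Theorem 1.1). Hence $P^*=P$.
\qed

\medskip
If $S$ is regular, one may take $Y=X^*=S$. So $\Pic^\tau_{S/k}$ is unchanged by normal modifications, even if $S$ is not smooth.
For such modifications, the cokernel was known to be affine (\cite{Schroeer 2024}, Theorem 2.2).

\section{An infinite tower}
\label{Tower}

We finally show that the fundamental groups of models may grow indefinitely along a chain. Let $k$ be an algebraically closed field of any characteristic,
$E$ be an elliptic curve, and $\ell$ be a prime that is invertible in $k$. Write $\pi_1$ for the \'etale fundamental group.

\begin{proposition}
\label{tower}
There is a sequence of birational morphisms $\ldots\ra X_2\ra X_1\ra X_0$ between normal projective varieties birational to $E\times\PP^3$,
with $\pi_1(X_n)\simeq(\ZZ/\ell^n\ZZ)^2$.
\end{proposition}

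\proof
We construct smooth projective modifications $W_n\ra E\times\PP^3$ and smooth curves $C_n\subset W_n$ with three properties:
\begin{enumerate}
\item The projection $C_n\ra E$ is isomorphic to the multiplication $\ell^n:E\ra E$.
\item There is a birational morphism $c_n:W_n\ra X_n$ to a normal projective variety whose only positive-dimensional fiber has support $C_n$.
\item There is a morphism $W_{n+1}\ra W_n$ over $E\times\PP^3$ that maps $C_{n+1}$ onto $C_n$.
\end{enumerate}
To obtain $W_0$, apply Lemma \ref{contraction} below to a constant section $E\subset E\times\PP^3$.

Suppose $W_n$ is given, and identify $C_n$ with $E$. The normal sheaf $\shN$ of $C_n$ has rank three. Let $\shL$ be an invertible sheaf of large degree on $E$,
so that the sections of $\ell^*(\shN)\otimes\shL$ take arbitrary values at any two distinct points.
The pairs $a\neq b$ with $\ell a=\ell b$ form a curve, whereas linear dependence of two vectors in $k^3$ is a condition of codimension two.
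So a general section has linearly independent values at each such pair. It defines a lifting of $\ell:E\ra C_n$ to the bundle of lines in $\shN$,
which is injective and unramified, hence a closed embedding. This bundle is the exceptional divisor in the blowing-up of $C_n\subset W_n$.
Applying Lemma \ref{contraction} to this blowing-up and the embedded curve, we obtain $W_{n+1}$ and $C_{n+1}$.

The composition $W_{n+1}\ra W_n\ra X_n$ contracts all fibers of $c_{n+1}$, so it factors over $X_{n+1}$.
By birational invariance in the smooth case, $\pi_1(W_n)=\pi_1(E)$.
An \'etale covering of $W_n$ comes from $X_n$ if and only if it is trivial on the geometric fibers of $c_n$ (\cite{SGA 1}, Expos\'e IX, Corollary 6.11).
Thus $\pi_1(X_n)$ is the cokernel of $\pi_1(C_n)\ra\pi_1(E)$, which is $(\ZZ/\ell^n\ZZ)^2$.
\qed

\medskip
It remains to supply the contraction, which is an elementary construction with linear systems:

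\begin{lemma}
\label{contraction}
Let $C\subset W$ be a smooth connected curve in a smooth projective variety of dimension $d\geq 2$. Then there is a blowing-up $W'\ra W$ of finitely many points,
and a birational morphism $W'\ra X$ to a normal projective variety that contracts the strict transform of $C$ and no other curve.
\end{lemma}

\proof
Choose a very ample sheaf $\shL$ such that $\shI_C\otimes\shL$ is globally generated, and its sections separate the points of $W\smallsetminus C$.
Choose $s\in H^0(W,\shL)$ whose zero scheme $\Sigma$ on $C$ is finite and reduced.
The linear system spanned by $s$ and $H^0(W,\shI_C\otimes\shL)$ has base scheme $\Sigma$, so it defines a morphism on the blowing-up $W'$ of $\Sigma$.
This morphism is constant on the strict transform of $C$, and injective on $W\smallsetminus C$.
It is finite on each exceptional $\PP^{d-1}$, where it is given by sections of $\O(1)$. Now take the Stein factorization.
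\qed

\end{document}
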